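\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\def \C{\mathbb{C}}
\def \R{\mathbb{R}}
\def \Z{\mathbb{Z}}
\def \PP{\mathbb{P}}
\def \ind{\operatorname{ind}}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title[The volume formula for Newton convex bodies]{A short proof of the volume formula for Newton convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
Kushnirenko's theorem expresses the number of roots of a generic system of equations in $(\C^*)^n$ through the volume of a Newton polytope. The main theorem of Kaveh and Khovanskii in \cite[Section 4.3]{KK08} extends it to an arbitrary irreducible $n$-dimensional (quasi) affine variety $X$, with the equations taken from a finite dimensional space $L$ of regular functions. In this paper we give a short proof of their theorem.

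Let us recall the construction. A $\Z^n$-valued valuation sends the non-zero functions in $L^k$ onto a finite set $G_k\subset\Z^n$, and $G_k+G_l\subset G_{k+l}$. The Newton convex body $\Delta$, now usually called the Newton--Okounkov body, is the closed convex hull of the sets $\frac1kG_k$. The set $G_k$ has $\dim L^k$ points, so by Hilbert's theorem its growth determines the number of roots. The difficulty is to show that the same growth determines the volume of $\Delta$, although the semigroup formed by the $G_k$ need not be finitely generated.

In \cite{KK08} this is done in Sections 3.1--3.3. The shortest earlier proof known to us goes back to Okounkov \cite{Ok96, Ok03}. It is given in \cite[Proposition 2.1]{LM} and, in full generality, in \cite[Part I]{KK12} (see also \cite{Bou}). It has four ingredients:
\begin{enumerate}
\item Khovanskii's theorem \cite{Kh} that a finitely generated semigroup contains all the points of its group lying in a shifted copy of its cone;
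\item an exhaustion of the semigroup by finitely generated subsemigroups, and so of $\Delta$ by polytopes;
\item the asymptotics of the number of integral points in a dilated convex body;
\item a separate argument that $\Delta$ is bounded.
\end{enumerate}

We use none of the first three, and boundedness is a consequence of our formula. Some level $G_c$ contains the vertices of a fundamental parallelepiped $Q$ of the relevant lattice. We replace $G_k$ by the solid set $B_k=G_{k-c}+Q$, whose volume counts the points of $G_{k-c}$ exactly. The identity $[0,1]+[0,1]=\{0,1\}+[0,1]$ shows that we still have $B_k+B_l\subset B_{k+l}$. Hence the interiors of the sets $\frac1kB_k$ increase, along $k=j!$, to an open set which is closed under taking midpoints. This set is convex, its closure is $\Delta$, and its volume is the limit of the volumes.

Adding a cube to a finite set, together with the identity above, is a known device. Green and Tao use it to prove a discrete Brunn--Minkowski inequality \cite[Lemma 2.4]{GT} (see also \cite[Theorem 3.2]{IYZ}). What seems to be new is that a cube with vertices in the semigroup makes the thickened levels into a semigroup again, and that this alone gives the volume formula. The rest of the proof is standard. The construction of $\Delta$ and the use of Hilbert's theorem are those of Okounkov and of Kaveh and Khovanskii, and Lemma \ref{lem-rank} is a classical argument from valuation theory. We include these steps so that no result of \cite{KK08} is assumed.

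The paper is arranged as follows. Section \ref{sec-index} relates the number of roots to the growth of $\dim L^k$. Section \ref{sec-semigroup} contains the new argument, Theorem \ref{th-volume}. In Section \ref{sec-main} we deduce the main theorem. One inclusion in its statement is printed backwards in \cite{KK08}. We prove the intended one, and Remark \ref{rem-misprint} shows that the printed one fails.

\section{Self-intersection index of a subspace of regular functions} \label{sec-index}
\subsection{Preliminaries on subspaces and their projective maps}
Throughout, $X$ is an irreducible complex (quasi) affine variety of dimension $n\geq1$, possibly singular. Let $K(X)$ be the set of finite dimensional spaces of regular functions on $X$ without common zeros. The product $L_1L_2$ is the span of the functions $f_1f_2$ with $f_i\in L_i$, and $K(X)$ is closed under this product.

\begin{Def}
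For $L\in K(X)$ consider those systems $f_1=\dots=f_n=0$, $f_i\in L$, which have finitely many roots in $X$. The {\it self-intersection index} $[L,\dots,L]$ is the largest number of roots of such a system.
\end{Def}

Evaluation at points defines a regular map $\Phi_L:X\to\PP(L^*)$. Let $Y_L$ be the closure of its image. If $\dim Y_L=n$, then all the points of $Y_L$ outside a proper closed subset have the same finite number of preimages \cite[Lecture 7]{Harris}. This number is the {\it mapping degree} $p(L)$.

The kernel of the surjection $\operatorname{Sym}^kL\to L^k$ consists of the forms vanishing on $Y_L$. So $L^k$ is the degree $k$ part of the homogeneous coordinate ring of $Y_L$, and the classical theorem of Hilbert reads as follows (see \cite[Lectures 13 and 18]{Harris}).

\begin{Th}[Hilbert] \label{th-Hilbert}
Let $m=\dim Y_L$, and let $\deg Y_L$ be the number of points of $Y_L$ on a generic linear subspace of codimension $m$. For large $k$ the function $\dim L^k$ is a polynomial in $k$ with leading term $(\deg Y_L)\,k^m/m!$.
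\end{Th}

\subsection{Number of roots and degree}
\begin{Prop} \label{prop-index}
If $\dim Y_L=n$ then $[L,\dots,L]=p(L)\deg Y_L$. If $\dim Y_L<n$ then $[L,\dots,L]=0$. In both cases a generic system has $[L,\dots,L]$ roots.
\end{Prop}
\begin{proof}
The roots of a system $\mathbf f=(f_1,\dots,f_n)$ form the preimage under $\Phi_L$ of the linear subspace $f_1=\dots=f_n=0$ of $\PP(L^*)$. Let $\mathbf f$ be generic. If $\dim Y_L<n$, this subspace misses $Y_L$. If $\dim Y_L=n$, it meets $Y_L$ in $\deg Y_L$ points and misses any prescribed proper closed subset of $Y_L$, so there are $p(L)\deg Y_L$ roots.

It remains to see that a system $\mathbf f$ with finitely many roots $x_1,\dots,x_r$ has no more roots than a generic one. Let $\mathbf L=L\times\dots\times L$ be the space of systems. The pairs $(x,\mathbf g)\in X\times\mathbf L$ with $\mathbf g(x)=0$ form a vector bundle $Z$ over $X$ of rank $\dim\mathbf L-n$. So $Z$ is irreducible and $\dim Z=\dim\mathbf L$. A regular map from an irreducible variety to a vector space of the same dimension is open, in the classical topology, at every point which is isolated in its fibre \cite[(3.10)]{Mumford}. Take disjoint neighborhoods of the points $(x_i,\mathbf f)$ in $Z$. Each of them projects onto a neighborhood of $\mathbf f$. Hence all systems near $\mathbf f$, among which there are generic ones, have at least $r$ roots.
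\end{proof}

\section{Graded semigroups and their convex bodies} \label{sec-semigroup}
\subsection{The lattice and the convex body of a semigroup}
For subsets of $\R^n$ we write $A+B$ for the Minkowski sum, $tA$ for the dilation by $t$, and $V_n(A)$ for the Lebesgue measure.

\begin{Def}
A {\it graded semigroup} $G$ is a sequence of non-empty finite sets $G_1,G_2,\ldots\subset\Z^n$ with $G_k+G_l\subset G_{k+l}$. Its {\it Newton convex body} $\Delta(G)$ is the closed convex hull of $\bigcup_k\frac1kG_k$. Its {\it lattice} is
$$T(G)=\{b-a\mid a,b\in G_k\text{ for some }k\},$$
and $\ind(G)$ is the index of $T(G)$ in $\Z^n$.
\end{Def}

The set $T(G)$ is a group, since $(b-a)+(b'-a')=(b+b')-(a+a')$. If $G_k$ is placed at height $k$ in $\Z\times\Z^n$, then $T(G)$ is the part at height $0$ of the group generated by $G$, and $\Delta(G)$ is the part at height $1$ of the closed convex cone generated by $G$. So these definitions agree with those of \cite{KK08}. We do not assume that $\Delta(G)$ is bounded.

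\begin{Lem} \label{lem-dim}
The dimension of $\Delta(G)$ is the rank of $T(G)$.
\end{Lem}
\begin{proof}
The linear space parallel to the affine hull of $\Delta(G)$ is spanned by the vectors $b/l-a/k$ with $a\in G_k$ and $b\in G_l$. Each of them is proportional to the element $kb-la$ of $T(G)$. Taking $k=l$ we get every element of $T(G)$, up to a positive factor.
\end{proof}

\subsection{Thickening of a semigroup by a parallelepiped}
\begin{Th}[Volume formula] \label{th-volume}
Let $G$ be a graded semigroup such that $\Delta=\Delta(G)$ has dimension $n$. Then
$$V_n(\Delta)=\ind(G)\lim_{k\to\infty}\frac{\#G_k}{k^n},$$
provided that the limit exists.
\end{Th}
\begin{proof}
1) By Lemma \ref{lem-dim} the lattice $T(G)$ has a basis $b_1-a_1,\dots,b_n-a_n$ with $a_i,b_i\in G_{k_i}$. Put $c=k_1+\dots+k_n$ and
$$Q=[a_1,b_1]+\dots+[a_n,b_n].$$
This is a translate of a fundamental parallelepiped of $T(G)$, and $Q\subset c\Delta$. Adding up the identities $[a_i,b_i]+[a_i,b_i]=\{a_i,b_i\}+[a_i,b_i]$ we get
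$$Q+Q\subset G_c+Q.$$
For $k>c$ put $B_k=G_{k-c}+Q$. Then $B_k\subset k\Delta$, and
\begin{equation} \label{eq-add}
B_k+B_l\subset G_{k-c}+G_{l-c}+G_c+Q\subset B_{k+l}.
\end{equation}
Let $U_k$ be the interior of $\frac1kB_k$. The set $G_{k-c}$ lies in one coset of $T(G)$, so the translates of $Q$ which make up $B_k$ have disjoint interiors. Thus
\begin{equation} \label{eq-vol}
V_n(U_k)=\ind(G)\,\frac{\#G_{k-c}}{k^n}.
\end{equation}

2) By \eqref{eq-add} we have $U_k\subset U_{mk}$ for all integers $m\geq1$, and $\frac12(U_k+U_k)\subset U_{2k}$. So the open set $U=\bigcup_{k>c}U_k$ is the increasing union of the sets $U_{j!}$, $j>c$, and it contains the midpoint of any two of its points. Such a set is convex. Indeed, if it contains the $\varepsilon$-balls about $x$ and $y$, then it contains the $\varepsilon$-balls about all the dyadic points of the segment $[x,y]$, and these balls cover the segment.

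The closure $\overline U$ lies in $\Delta$. It contains each set $\frac1kB_k$, because $B_k$ is the closure of its interior. For $a\in G_k$ and $q\in Q$ we have $ma+q\in B_{mk+c}$, and so
$$\frac ak=\lim_{m\to\infty}\frac{ma+q}{mk+c}\in\overline U.$$
As $\overline U$ is closed and convex, $\overline U=\Delta$. The boundary of a convex set has measure zero, hence
$$V_n(\Delta)=V_n(U)=\lim_{j\to\infty}V_n(U_{j!}).$$
Together with \eqref{eq-vol} this proves the theorem.
\end{proof}

\begin{Ex}
Let $G$ be generated by $G_1=\{0,2,3\}\subset\Z$, so that $G_k=\{0,2,3,\dots,3k\}$. One can take $c=1$ and $Q=[2,3]$. Then $B_k=[2,3]\cup[4,3k]$, and $U$ is the interval $(0,3)$.
\end{Ex}

\begin{Rem}
In the main theorem the limit is supplied by Hilbert's theorem. In fact it always exists in $(0,\infty]$, by the argument of Fekete's lemma. Fix $m>c$ and write $k>m$ as $k=sm+r$ with $1\leq r\leq m$. Then $B_k\supset G_r+B_{sm}$ contains a translate of $sB_m$. So $\liminf V_n(U_k)\geq V_n(U_m)$. Letting $m=j!\to\infty$, and recalling that $U_k\subset\Delta$, we get $V_n(U_k)\to V_n(\Delta)$. By \eqref{eq-vol},
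$$\frac{V_n(\Delta)}{\ind(G)}=\lim_{k\to\infty}\frac{\#G_k}{k^n}=\sup_{k\geq1}\frac{\#G_k}{(k+c)^n}.$$
\end{Rem}

\section{Newton convex body of a subspace and main theorem} \label{sec-main}
\subsection{Valuations}
Fix a total order on $\Z^n$ compatible with addition. A {\it valuation} is a map $v:\C(X)\setminus\{0\}\to\Z^n$, equal to zero on the constants, such that:
\begin{enumerate}
\item $v(fg)=v(f)+v(g)$;
\item $v(f+g)\geq\min(v(f),v(g))$ whenever $f+g\neq0$;
\item if $v(f)=v(g)$, then for some $\lambda\in\C$ either $f=\lambda g$ or $v(f-\lambda g)>v(f)$.
\end{enumerate}
As in \cite{KK08}, the last condition ({\it one-dimensional leaves}) is part of the definition. The valuation is {\it faithful} if it is onto. An example is the exponent of the lexicographically lowest term in local coordinates at a smooth point. From now on we fix a faithful valuation $v$.

By condition (2), {\it if a sum of non-zero functions vanishes, then two of them have the same value}. Otherwise the one of smallest value could not be minus the sum of the others.

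\begin{Prop} \label{prop-count}
For a finite dimensional subspace $E\subset\C(X)$, the set $v(E\setminus\{0\})$ has $\dim E$ points.
\end{Prop}
\begin{proof}
For each $a$ in this set choose $f_a\in E$ with $v(f_a)=a$. The $f_a$ are linearly independent by the observation above, so the set is finite. Suppose that they do not span $E$. Among the functions in $E$ outside their span take one, $f$, with the largest value $a$. For a suitable $\lambda$ the function $f-\lambda f_a$, which is also outside the span, has a larger value. This is a contradiction.
\end{proof}

\subsection{The semigroup of a subspace: Main theorem}
\begin{Def}
For $L\in K(X)$ let $G(L)$ be the sequence of the sets $G_k(L)=v(L^k\setminus\{0\})$, $k\geq1$.
\end{Def}
By condition (1) and Proposition \ref{prop-count}, $G(L)$ is a graded semigroup with $\#G_k(L)=\dim L^k$.

\begin{Lem} \label{lem-rank}
If $\dim Y_L=n$ then $\dim\Delta(G(L))=n$.
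\end{Lem}
\begin{proof}
The field $\C(X)$ is algebraic over $\C(Y_L)$, which consists of the ratios of functions from the same power of $L$. Clearing denominators, we see that every non-zero $h\in\C(X)$ satisfies an equation $\sum f_ih^i=0$, where the $f_i$ lie in one space $L^k$ and are not all zero. Two non-zero terms have the same value, so for some $i\neq j$
$$(i-j)\,v(h)=v(f_j)-v(f_i)\in T(G(L)).$$
Since $v$ is onto, $T(G(L))$ has rank $n$. Now apply Lemma \ref{lem-dim}.
\end{proof}

\begin{Th}[Main theorem of \cite{KK08}] \label{th-main}
Let $L,L_1,L_2\in K(X)$.

1) If $\dim\Delta(G(L))=n$, then $\dim Y_L=n$ and
$$[L,\dots,L]=\frac{n!\,V_n(\Delta(G(L)))\,p(L)}{\ind(G(L))}.$$

2) If $\dim\Delta(G(L))<n$, then $\dim Y_L<n$ and $[L,\dots,L]=0$.

3) We have $\Delta(G(L_1))+\Delta(G(L_2))\subset\Delta(G(L_1L_2))$. If both summands have dimension $n$, then $\ind(G(L_1L_2))$ divides, and so does not exceed, each of $\ind(G(L_1))$ and $\ind(G(L_2))$.

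4) The set $\Delta(G(L))$ is bounded, and so it is indeed a convex body.
\end{Th}
\begin{proof}
1) By Theorem \ref{th-Hilbert} the ratio $\#G_k(L)/k^n$ tends to $(\deg Y_L)/n!$ if $\dim Y_L=n$, and to $0$ otherwise. By Theorem \ref{th-volume} its limit is the positive number $V_n(\Delta(G(L)))/\ind(G(L))$. So $\dim Y_L=n$, and Proposition \ref{prop-index} gives the formula.

2) This follows from Lemma \ref{lem-rank} and Proposition \ref{prop-index}.

3) Since $L_1^kL_2^k=(L_1L_2)^k$, we have $G_k(L_1)+G_k(L_2)\subset G_k(L_1L_2)$. So for $a\in G_k(L_1)$ and $b\in G_l(L_2)$ the point $a/k+b/l=(la+kb)/(kl)$ lies in $\Delta(G(L_1L_2))$. Passing to closed convex hulls gives the inclusion. For $a,a'\in G_k(L_1)$ and $b\in G_k(L_2)$ we have $a'-a=(a'+b)-(a+b)$. Hence $T(G(L_1))\subset T(G(L_1L_2))$, and the same holds for $L_2$. This proves the claim about the indices.

4) An $n$-dimensional convex set of finite volume is bounded, so in case 1) we are done. In general, let $M$ be the span of $1$ and the coordinate functions of an embedding $X\subset\C^N$. Then $\Delta(G(M))$ has dimension $n$ by Lemma \ref{lem-rank}. By 3) the set $\Delta(G(LM))$ also has dimension $n$, so it is bounded, and it contains a translate of $\Delta(G(L))$.
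\end{proof}

\begin{Rem} \label{rem-misprint}
In the statement in \cite[Section 4.3]{KK08} the inclusion in 3) is reversed. This is a misprint: the inclusion of semigroups proved there, and the application in \cite[Section 5.3]{KK08}, both go in the direction above. The reversed inclusion is false. Take $X=\C^2$ and the lowest term valuation with $v(x)=(1,0)>v(y)=(0,1)$. Let $L_1$ be spanned by $1,y$ and $L_2$ by $1,x+y$. Both Newton convex bodies are the segment $\{0\}\times[0,1]$. But $x\in L_1L_2$, so $\Delta(G(L_1L_2))$ contains the point $(1,0)$, which is not in their sum.
\end{Rem}

\end{document}
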